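\documentclass[oneside,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{a4}
\usepackage{hyperref}
\setlist[enumerate]{label=(\roman*)}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\kt}{KT}
\DeclareMathOperator{\mon}{Mon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\frakM}{\mathfrak{M}}
\newcommand{\frakF}{\mathfrak{F}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\kn}{$K3^{[n]}$}
\newcommand{\sik}{\widetilde{\calK}^i_X}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
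\numberwithin{equation}{section}

\title[Deformation types of non-symplectic involutions]
{Deformation types of non-symplectic involutions of $K3^{[n]}$-type manifolds: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Joumaah proved that the deformation types of non-symplectic involutions of
\kn-type manifolds with a given action on cohomology correspond to monodromy
orbits of chambers in the invariant lattice. We give a short proof, which
covers the space of marked involutions by the loci where a fixed real class
is Kähler. It needs no bound on wall divisors, no arithmetic groups and no
lifting of paths. The same covering yields the quasi-projective moduli spaces
of simple pairs.
\end{abstract}

\maketitle

\section{Introduction}

Non-symplectic involutions of K3 surfaces are governed by their invariant
lattices. By work of Nikulin \cite{nikulin}, this lattice is a complete
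deformation invariant, and Yoshikawa \cite{yoshikawa} identified the moduli
space of each deformation type with the complement of a divisor in a locally
symmetric variety.

For manifolds of \kn-type, such involutions were investigated by Beauville
\cite{beauvilleinv} and Ohashi--Wandel \cite{ohashiwandel}, and their
deformation types were determined by Joumaah \cite[Thms.~9.10 and
9.11]{joumaah}. Here a second invariant appears. The invariant wall divisors
cut the positive cone of the invariant lattice $M$ into chambers, and the
invariant Kähler classes single out one of them. Joumaah's theorem says that
every chamber occurs, and that the chamber, up to monodromy, is a complete
deformation invariant. The method has since been carried over to automorphisms
of higher order and to lattice polarizations by Boissi\`ere--Camere--Sarti
\cite{bcs}, Camere \cite{camere} and Brandhorst--Cattaneo \cite{bc}.

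The main point is that the marked involutions with a given chamber $\calK$
form a non-empty connected space. This space need not be Hausdorff, and its
period map need not be injective. The proof in \cite{joumaah} has two stages:
\begin{enumerate}[label=(\alph*)]
\item The walls in the cone and in the period domain are shown to be locally
finite. This uses the Bayer--Hassett--Tschinkel bound on wall divisors,
Markman's computation of the monodromy group, finiteness of orbits of lattice
vectors, and proper discontinuity.
\item The image of the period map is computed, and a generic path in it is
lifted piece by piece, the pieces being joined at periods with only one
preimage.
\end{enumerate}

\smallskip

In this paper we will prove the theorem without (a) and without lifting paths.
For a real class $\kappa\in\calK$, let $U_\kappa$ be the set of marked
involutions for which $\kappa$ is Kähler. On this smaller set the period map
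is an open embedding, and its image is the complement of countably many
hyperplanes. So $U_\kappa$ is connected. The space in question is the union of
the $U_\kappa$, and their intersection is non-empty. This gives connectedness
and existence at once (Theorem \ref{thm:components}), and the classification
follows (Theorem \ref{thm:main}). We also obtain a small addition: deformation
equivalent pairs are fibres of one family over a disc (Corollary
\ref{cor:disc}).

As in \cite{joumaah}, we rely on the Torelli theorems, the surjectivity of the
period map and the Amerik--Verbitsky description of Kähler cones. These
results, which do not involve involutions, are recalled in Section
\ref{sec:marked}. We use the definitions of \cite{joumaah}, but none of its
results.

The idea of recording a Kähler class along with the period goes back to
Burns--Rapoport \cite{burnsrapoport}, and Degtyarev--Itenberg--Kharlamov
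\cite{dik} applied it to finite group actions on K3 surfaces. The closest
models for the connectedness of $U_\kappa$ are Markman's result on marked
manifolds with a fixed ample class \cite[\S 5]{markmanprime} and an argument of
Amerik--Verbitsky on symplectic structures \cite[\S 5]{avteich}. Alexeev and
Engel \cite{alexeevengel} fix an irrational class in order to define lattice
polarized K3 surfaces. Our contribution is to let $\kappa$ run through a
chamber, and to read off the classification from the resulting covering.

In Section \ref{sec:moduli} we will see that the intersection of the
$U_\kappa$ consists of Joumaah's simple pairs, and recover their moduli space
\cite[Thm.~10.5]{joumaah} as Theorem \ref{thm:moduli}. Arithmetic enters only
there, in order to show that this space is algebraic.


\section{Lattices and period domains}

Let $n\geq2$ and $L:=3U\oplus2E_8(-1)\oplus\langle2-2n\rangle$, a lattice of
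signature $(3,20)$. For a sublattice $N\subset L$ we write
\[\Omega_N:=\{[\omega]\in\Pb(N_\C):(\omega,\omega)=0,\ (\omega,\bar\omega)>0\}.\]
Sending $[\omega]$ to the span of $\re\omega,\im\omega$ identifies $\Omega_N$
with the set of oriented positive planes in $N_\R$.

Suppose that $N=M^\perp$, where $M\subset L$ is primitive and
\emph{hyperbolic}, that is, of signature $(1,r-1)$. Then $\Omega_N$ has two
connected components, which are exchanged by complex conjugation. By the tube
domain realization, each of them is biholomorphic to a convex open subset of
$\C^{21-r}$ (a point if $r=21$). The next lemma is standard; compare
\cite[Lemma 4.10]{verbitsky}.

\begin{lem}\label{lem:connected}
Let $\Omega^+$ be a component of $\Omega_N$ and $S\subset L\setminus M$ any
subset. Then $\Omega^+\setminus\bigcup_{\delta\in S}\delta^\perp$ is non-empty
and path-connected.
\end{lem}
\begin{proof}
The positive planes span $N_\R$, so for $\delta\notin M$ the analytic subset
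$\delta^\perp\cap\Omega^+$ is not all of $\Omega^+$. As $S$ is countable, the
complement is non-empty by Baire's theorem. View $\Omega^+$ as a convex
domain. The complex line through two points of the complement meets $\Omega^+$
in a convex plane domain, and meets each $\delta^\perp$ in a discrete subset
of it. A convex plane domain remains path-connected when countably many points
are removed.
\end{proof}


\section{Marked manifolds}\label{sec:marked}

All manifolds $X$ will be irreducible symplectic of \kn-type, and $H^2(X,\Z)$
is equipped with the Beauville--Bogomolov form. We write
$\calK_X\subset\calC_X\subset H^{1,1}(X,\R)$ for the Kähler cone and the
positive cone. Everything in this section is known; a general reference is
\cite{markmansurvey}.

\subsection{The period map}
A \emph{marking} is an isometry $\alpha:H^2(X,\Z)\to L$. Two marked manifolds
$(X,\alpha)$ and $(Y,\beta)$ lie in the same connected component of their
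moduli space exactly when $\beta^{-1}\alpha$ is a parallel transport operator.
We fix one component $\frakM$, a non-Hausdorff complex manifold. Its stabilizer
for the action $\sigma(X,\alpha)=(X,\sigma\alpha)$ of $O(L)$ is the
\emph{monodromy group} $\mon^2(L)$. For $m=(X,\alpha)\in\frakM$ put
\[P(m):=\alpha(H^{2,0}(X))\in\Omega_L,\qquad K(m):=\alpha(\calK_X)\subset L_\R.\]
Both $P$ and $K$ are $\mon^2(L)$-equivariant.

\begin{thm}\label{thm:fine}
The automorphism group of $X$ acts faithfully on $H^2(X,\Z)$, and $\frakM$ is
a fine moduli space of marked manifolds.
\end{thm}
\begin{proof}
For faithfulness see \cite[Prop.~10]{beauvillerem} and \cite[Thm.~2.1]{ht}. It
implies that the marked Kuranishi families glue; see
\cite[Thm.~1.1]{markmanuniversal}.
\end{proof}

\begin{thm}[Beauville, Huybrechts, Verbitsky, Markman]\label{thm:torelli}
The map $P:\frakM\to\Omega_L$ is a surjective local isomorphism. If
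$P(m)=P(m')$ and $K(m)\cap K(m')\neq\emptyset$, then $m=m'$.
\end{thm}
\begin{proof}
\cite[Thm.~5]{beauvilleihs}, \cite[Thm.~8.1]{huybrechts}, \cite{verbitsky} and
\cite[Thm.~1.3]{markmansurvey}.
\end{proof}

\subsection{Kähler cones}

\begin{prop}\label{prop:open}
If $\kappa\in K(m)$, then $\kappa\in K(m')$ for all $m'$ sufficiently close to
$m$ with $\kappa\perp P(m')$.
\end{prop}
\begin{proof}
By \cite[Thm.~15]{ks}, a Kähler form of class $\kappa$ extends to a smooth
family of Kähler forms on the nearby fibres. The harmonic representative of
$\kappa$ varies continuously, is positive at $m$, and has type $(1,1)$
whenever $\kappa\perp P(m')$.
\end{proof}

The space of oriented positive three-dimensional subspaces of $L_\R$ has two
connected components. Once one of them is chosen, each
$\eta=[\omega]\in\Omega_L$ defines a cone $\calC_\eta$. It consists of the
classes $\kappa\in L_\R\cap\eta^\perp$ of positive square for which the
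subspace with ordered basis $\re\omega,\im\omega,\kappa$ lies in the chosen
component.

\begin{prop}\label{prop:orientation}
The choice can be made in such a way that
$\alpha(\calC_X)=\calC_{P(X,\alpha)}$ for all $(X,\alpha)\in\frakM$.
\end{prop}
\begin{proof}
\cite[\S 4]{markmansurvey}
\end{proof}

We keep this choice from now on. Let $\Delta(X)\subset H^{1,1}(X,\Z)$ be the
set of \emph{wall divisors}, that is, of primitive classes of negative square
which are monodromy birationally minimal in the sense of
\cite[Def.~1.13]{avrational}.

\begin{thm}[Amerik--Verbitsky]\label{thm:walls}\leavevmode
\begin{enumerate}
\item If the image of a wall divisor under a parallel transport operator has
type $(1,1)$, then it is a wall divisor.
\item The connected components of
$\calC_X\setminus\bigcup_{D\in\Delta(X)}D^\perp$ are the cones
$g(f^*\calK_{Y})$, where $f:X\dashrightarrow Y$ is a bimeromorphic map of
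irreducible symplectic manifolds and $g$ is a monodromy operator of $X$
preserving the Hodge structure.
\end{enumerate}
\end{thm}
\begin{proof}
\cite[Cor.~5.13 and Thm.~6.2]{avrational}
\end{proof}

Let $\Delta\subset L$ be the union of the sets $\alpha(\Delta(X))$ for
$(X,\alpha)\in\frakM$. We will use the preceding results through the usual
description of the fibres of $P$; compare \cite[Prop.~5.14]{markmansurvey}.

\begin{lem}\label{lem:fibre}
For $\eta\in\Omega_L$, the map $m\mapsto K(m)$ is a bijection from
$P^{-1}(\eta)$ to the set of connected components of
$\calC_\eta\setminus\bigcup_{\delta\in\Delta\cap\eta^\perp}\delta^\perp$.
\end{lem}
\begin{proof}
By Theorem \ref{thm:torelli}, the fibre is non-empty and the map is injective.
Let $m=(X,\alpha)$ be any point of the fibre. Then
$\alpha(\calC_X)=\calC_\eta$, and $\alpha(\Delta(X))=\Delta\cap\eta^\perp$ by
Theorem \ref{thm:walls}\,(i). By part (ii) of that theorem, $K(m)$ is a
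component, and each component has the form $K(Y,\alpha gf^*)$. The point
$(Y,\alpha gf^*)$ lies in $P^{-1}(\eta)$, because $f^*$, like $g$, is a Hodge
isometry and a parallel transport operator \cite[Thm.~3.1]{markmansurvey}.
\end{proof}


\section{Non-symplectic involutions}

A \emph{pair} $(X,i)$ consists of a manifold $X$ and a holomorphic involution
$i$ which acts by $-1$ on $H^{2,0}(X)$. A \emph{family} of pairs is a smooth
proper family over a complex manifold, together with a holomorphic involution
of the total space which makes every fibre a pair. Two pairs are
\emph{deformation equivalent} if both occur in a family with connected base.
As in \cite{joumaah}, the base is allowed to be non-Hausdorff; Corollary
\ref{cor:disc} will show that this makes no difference.

Fix an involution $\iota\in\mon^2(L)$ whose invariant lattice $M$ is
hyperbolic. Such a sublattice $M$ is called \emph{admissible}. Let
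$N:=M^\perp$, and let $\Gamma(M)$ be the centralizer of $\iota$ in
$\mon^2(L)$.

\begin{dfn}
A marking $\alpha$ of a pair $(X,i)$ is \emph{admissible} if
$(X,\alpha)\in\frakM$ and $\alpha i^*=\iota\alpha$. The pairs which have such a
marking are said to be \emph{of type $M$}.
\end{dfn}

Consider the fixed locus
\[\frakF:=\{m\in\frakM:\iota m=m\}.\]
As $M_\R$ contains no positive plane, the fixed locus of $\iota$ in $\Omega_L$
is $\Omega_N$, and so $P(\frakF)\subset\Omega_N$. By definition, $(X,\alpha)$
lies in $\frakF$ if and only if $\alpha i^*=\iota\alpha$ for an automorphism $i$
of $X$. This $i$ is unique and is an involution by Theorem \ref{thm:fine}, and
it is non-symplectic since the period lies in $\Omega_N$. Hence $\frakF$ is the
set of admissibly marked pairs. The admissible markings of a pair form one
$\Gamma(M)$-orbit, so $\frakF/\Gamma(M)$ is the set of isomorphism classes of
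pairs of type $M$.

\begin{prop}\label{prop:fixed}\leavevmode
\begin{enumerate}
\item $\frakF$ is a complex manifold, and $P:\frakF\to\Omega_N$ is a local
isomorphism.
\item The pairs parametrized by $\frakF$ form a family.
\item Two pairs of type $M$ are deformation equivalent if and only if they
define the same element of $\pi_0(\frakF)/\Gamma(M)$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) Let $V\subset\frakM$ be an open neighbourhood of a point of $\frakF$ on
which $P$ is injective. Replacing $V$ by $V\cap\iota V$, we may assume that it
is $\iota$-invariant. The equivariant isomorphism $V\to P(V)$ then maps
$V\cap\frakF$ onto $P(V)\cap\Omega_N$.

(ii) Let $(\calX,\alpha)$ be the restriction of the universal family to
$\frakF$. The marked families $(\calX,\alpha)$ and $(\calX,\iota\alpha)$ have
the same classifying map, so they are isomorphic. The isomorphism is an
automorphism of $\calX$ over $\frakF$ which restricts to $i$ on each fibre.

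(iii) One implication follows from (ii). For the other, consider a family of
pairs over a ball. An admissible marking of one fibre extends to all fibres and
remains admissible, since the action on integral cohomology is locally
constant. It defines a holomorphic map from the ball to $\frakF$. Thus in any
family, both the property of being of type $M$ and the class in
$\pi_0(\frakF)/\Gamma(M)$ are locally constant.
\end{proof}


\section{Deformation equivalence}

In this section we determine $\pi_0(\frakF)$.

\begin{dfn}
Let $\kt(M)$ be the set of connected components of
\[\{x\in M_\R:(x,x)>0\}\setminus\bigcup_{\delta\in\Delta\cap M}\delta^\perp.\]
Its elements are the \emph{Kähler-type chambers} of $M$.
\end{dfn}

Let $m=(X,\alpha)\in\frakF$. The invariant Kähler cone $K(m)\cap M_\R$ is
convex, and it is non-empty because it contains $x+\iota x$ for $x\in K(m)$.
Since $M\perp P(m)$, Lemma \ref{lem:fibre} shows that it avoids $\delta^\perp$
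for all $\delta\in\Delta\cap M$. It therefore lies in exactly one chamber,
which we call the \emph{chamber of $m$}. As $\alpha^{-1}(\Delta\cap M)$ is the
set of invariant wall divisors, the preimage of this chamber under $\alpha$ is
the \emph{stable invariant Kähler cone} $\sik$ of \cite[Def.~7.1]{joumaah}.

Fix $\calK\in\kt(M)$, and let $\frakF_\calK\subset\frakF$ be the set of points
with chamber $\calK$. For $[\omega]\in\Omega_N$ and $\kappa\in\calK$, the
oriented subspace with basis $\re\omega,\im\omega,\kappa$ varies continuously,
and its orientation is reversed when $\omega$ is conjugated. Hence there is a
component $\Omega^+$ of $\Omega_N$ such that
\begin{equation}\label{eq:plus}
\calK\subset\calC_\eta\ \text{ for }\eta\in\Omega^+,\qquad
\calK\cap\calC_\eta=\emptyset\ \text{ for }\eta\in\Omega_N\setminus\Omega^+.
\end{equation}
For a non-empty connected subset $A\subset\calK$ we set
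\begin{align*}
U_A&:=\{m\in\frakF:A\subset K(m)\},\\
\Delta_A&:=\{\delta\in\Delta:\delta^\perp\cap A\neq\emptyset\},\\
\Omega^+_A&:=\Omega^+\setminus\textstyle\bigcup_{\delta\in\Delta_A}\delta^\perp.
\end{align*}
We will need the two extreme cases, in which $A$ is a single class $\kappa$ or
the whole chamber $\calK$.

\begin{prop}\label{prop:key}
The period map restricts to a bijection $U_A\to\Omega^+_A$, and $\Omega^+_A$ is
non-empty and path-connected.
\end{prop}
\begin{proof}
Let $\eta\in\Omega_N$. By \eqref{eq:plus}, we have $\eta\in\Omega^+_A$ if and
only if
\[A\subset\calC_\eta\setminus\bigcup_{\delta\in\Delta\cap\eta^\perp}\delta^\perp.\]
Since $A$ is connected, Lemma \ref{lem:fibre} shows that this holds if and only
if $A\subset K(m)$ for some $m\in P^{-1}(\eta)$, and that $m$ is then unique.
As $\iota$ fixes both $\eta$ and $A$, uniqueness gives $\iota m=m$, that is,
$m\in U_A$. This proves the first claim. The second follows from Lemma
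\ref{lem:connected}, since $\Delta_A\cap M=\emptyset$ by the definition of a
chamber.
\end{proof}

\begin{thm}\label{thm:components}
The map $\calK\mapsto\frakF_\calK$ is a $\Gamma(M)$-equivariant bijection from
$\kt(M)$ to $\pi_0(\frakF)$.
\end{thm}
\begin{proof}
By definition,
\[\frakF_\calK=\bigcup_{\kappa\in\calK}U_\kappa,\qquad
U_\calK=\bigcap_{\kappa\in\calK}U_\kappa.\]
A class $\kappa\in\calK$ is orthogonal to all periods of $\frakF$, so $U_\kappa$
is open in $\frakF$ by Proposition \ref{prop:open}. By Propositions
\ref{prop:fixed}\,(i) and \ref{prop:key}, the map $P:U_\kappa\to\Omega^+_\kappa$
is a bijective local isomorphism, hence an isomorphism, and $U_\kappa$ is
connected. Proposition \ref{prop:key} also shows that $U_\calK\neq\emptyset$.

Thus $\frakF_\calK$ is a union of connected open sets with a common point, and
so it is open, connected and non-empty. As the sets $\frakF_\calK$ partition
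$\frakF$, they are its connected components. Equivariance follows from
$K(\sigma m)=\sigma K(m)$.
\end{proof}

\begin{thm}[Joumaah]\label{thm:main}
Let $M\subset L$ be admissible, and let $\Gamma_M$ be the image of $\Gamma(M)$
in $O(M)$. Sending $(X,i)$ to the orbit of $\alpha(\sik)$, for any admissible
marking $\alpha$, defines a bijection
\[\{\text{deformation types of pairs of type }M\}\longrightarrow\kt(M)/\Gamma_M.\]
In particular, pairs $(X,i)$ and $(Y,j)$ of type $M$ are deformation equivalent
if and only if some parallel transport operator $g:H^2(X,\Z)\to H^2(Y,\Z)$
satisfies $gi^*=j^*g$ and $g(\sik)=\widetilde{\calK}^j_Y$.
\end{thm}
\begin{proof}
The bijection is given by Proposition \ref{prop:fixed}\,(iii) and Theorem
\ref{thm:components}. For the last statement, choose admissible markings
$\alpha$ and $\beta$. Then $g\mapsto\beta g\alpha^{-1}$ identifies the parallel
transport operators satisfying $gi^*=j^*g$ with the elements of $\Gamma(M)$.
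\end{proof}

This completes the classification. The same covering allows us to dispense with
non-Hausdorff bases.

\begin{cor}\label{cor:disc}
Two deformation equivalent pairs of type $M$ are fibres of a family over a
disc.
\end{cor}
\begin{proof}
Represent the pairs by points $m_\pm\in U_\pm:=U_{\kappa_\pm}$, where
$\kappa_\pm$ lie in the same chamber $\calK$, and let $m\in U_\calK$. The sets
$P(U_\pm)$ are connected open subsets of $\Omega^+\subset\C^{21-r}$ containing
$P(m)$. By Weierstrass approximation with interpolation, there is a polynomial
map $p:\C\to\C^{21-r}$ with
\[p(\pm1)=P(m_\pm),\qquad p(0)=P(m),\qquad p(\pm[0,1])\subset P(U_\pm).\]
The maps $(P|_{U_\pm})^{-1}\circ p$ are holomorphic near $\pm[0,1]$. They agree
near $0$, because $P(U_+\cap U_-)$ is a neighbourhood of $P(m)$. So they define
a holomorphic map $R\to\frakF$ on a thin open rectangle $R\supset[-1,1]$. Now
pull back the family over $\frakF$ to $R$, which is biholomorphic to a disc.
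\end{proof}


\section{Moduli spaces}\label{sec:moduli}

A pair is called \emph{simple} if every class in $\sik$ is Kähler. Thus the
simple pairs in $\frakF_\calK$ are the points of $U_\calK$, and Proposition
\ref{prop:key} already identifies them with their periods. To make the quotient
algebraic, we need the following facts, none of which has been used so far.

\begin{thm}\label{thm:arithmetic}\leavevmode
\begin{enumerate}
\item $\mon^2(L)$ has finite index in $O(L)$.
\item There is a constant $c$ with $(\delta,\delta)\geq-c$ for all
$\delta\in\Delta$.
\item The vectors of $N$ of a given non-zero square form finitely many
$O(N)$-orbits.
\item If a finite index subgroup $G\subset O(N)$ preserves $\Omega^+$, then
$\Omega^+/G$ is quasi-projective. For $v\in N$ with $(v,v)<0$, the image of
$v^\perp\cap\Omega^+$ in $\Omega^+/G$ (a Heegner divisor) is Zariski-closed.
\end{enumerate}
\end{thm}
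\begin{proof}
See \cite[Lemma 9.2]{markmansurvey} for (i), \cite[Prop.~2]{bht} and
\cite[\S 6]{avrational} for (ii), \cite[Satz 30.2]{kneser} for (iii), and
\cite{bailyborel} and \cite[Ch.~5]{bruinier} for (iv).
\end{proof}

Let $\Gamma(\calK)\subset\Gamma(M)$ be the stabilizer of $\calK$, and let
$G_\calK$ be its image in $O(N)$. Since $\Gamma(\calK)$ preserves $U_\calK$,
the group $G_\calK$ preserves $\Omega^+_\calK$, and hence $\Omega^+$.

\begin{lem}\label{lem:zariski}
The group $G_\calK$ has finite index in $O(N)$, and $\Omega^+_\calK/G_\calK$ is
Zariski-open in $\Omega^+/G_\calK$.
\end{lem}
\begin{proof}
Write $x=x_M+x_N$ for the orthogonal decomposition of $x\in L$, so that
$2x_N=x-\iota x\in N$. If $g\in O(N)$ acts trivially on $N/2N$, then
$gx_N-x_N\in N$, and so $\id_M\oplus g\in O(L)$. By Theorem
\ref{thm:arithmetic}\,(i), this extension lies in $\mon^2(L)$, and hence in
$\Gamma(\calK)$, for all $g$ in a subgroup of finite index.

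Let $\delta\in\Delta_\calK$ be such that $\delta^\perp$ meets $\Omega^+$. Then
$\delta_M$ is orthogonal to a positive vector of $M_\R$, and $\delta_N\neq0$ is
orthogonal to a positive plane in $N_\R$. In view of the signatures,
\begin{equation}\label{eq:negative}
(\delta_N,\delta_N)<0,\qquad\text{and}\qquad
\delta_M=0\ \text{ or }\ (\delta_M,\delta_M)<0.
\end{equation}
Hence $v:=2\delta_N$ satisfies $-4c\leq4(\delta,\delta)\leq(v,v)<0$, and
$\delta^\perp\cap\Omega^+=v^\perp\cap\Omega^+$. By Theorem
\ref{thm:arithmetic}\,(iii), these vectors $v$ form finitely many
$G_\calK$-orbits. The complement of $\Omega^+_\calK/G_\calK$ is therefore a
finite union of Heegner divisors.
\end{proof}

\begin{thm}[Joumaah]\label{thm:moduli}
The simple pairs of type $M$ whose deformation type is the orbit of $\calK$
have the quasi-projective variety $\Omega^+_\calK/G_\calK$ as a coarse moduli
space.
\end{thm}
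\begin{proof}
The isomorphism classes of these pairs form the set $U_\calK/\Gamma(\calK)$,
which $P$ maps bijectively onto $\Omega^+_\calK/G_\calK$ by Proposition
\ref{prop:key}. A family of such pairs locally has admissible markings with
values in $U_\calK$, so its classifying map to $\Omega^+_\calK/G_\calK$ is
holomorphic.

By Lemma \ref{lem:zariski}, the quotient is quasi-projective and
$\Omega^+_\calK$ is open. For any $\kappa\in\calK$, the isomorphism
$U_\kappa\cong\Omega^+_\kappa$ restricts to an isomorphism
$U_\calK\cong\Omega^+_\calK$ of manifolds. Thus $\Omega^+_\calK$ carries a family
from which every family of these pairs is locally pulled back. A natural
transformation from the moduli functor to a complex space $Z$ is therefore
given by a $G_\calK$-invariant holomorphic map $\Omega^+_\calK\to Z$, which
factors uniquely through the quotient.
\end{proof}

\begin{rem}
The two alternatives for $\delta_M$ in \eqref{eq:negative} give the divisors
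$\mathcal{D}_M$ and $\mathcal{D}_\calK$ of \cite{joumaah}, respectively. Hence
$\Omega^+_\calK/G_\calK$ is the variety denoted there by
$\mathcal{M}^0_{M,\calK}$.
\end{rem}


\begin{thebibliography}{Bea83b}

\bibitem[AE25]{alexeevengel}
V.~Alexeev and P.~Engel, \emph{On lattice-polarized K3 surfaces},
arXiv:2505.22557.

\bibitem[AV15a]{avrational}
E.~Amerik and M.~Verbitsky, \emph{Rational curves on hyperkähler manifolds},
Int. Math. Res. Not. (2015), 13009--13045.

\bibitem[AV15b]{avteich}
E.~Amerik and M.~Verbitsky, \emph{Teichmüller space for hyperkähler and
symplectic structures}, J. Geom. Phys. 97 (2015), 44--50.

\bibitem[BB66]{bailyborel}
W.~L. Baily and A.~Borel, \emph{Compactification of arithmetic quotients of
bounded symmetric domains}, Ann. of Math. 84 (1966), 442--528.

\bibitem[BC19]{bc}
S.~Brandhorst and A.~Cattaneo, \emph{Prime order isometries of unimodular
lattices and automorphisms of ihs manifolds}, arXiv:1912.07119.

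\bibitem[BCS15]{bcs}
S.~Boissi\`ere, C.~Camere and A.~Sarti, \emph{Complex ball quotients from
manifolds of $K3^{[n]}$-type}, arXiv:1512.02067.

\bibitem[Bea83a]{beauvillerem}
A.~Beauville, \emph{Some remarks on Kähler manifolds with $c_1=0$}, in:
Classification of algebraic and analytic manifolds, Progr. Math. 39,
Birkhäuser, 1983, 1--26.

\bibitem[Bea83b]{beauvilleihs}
A.~Beauville, \emph{Vari\'et\'es kähleriennes dont la premi\`ere classe de
Chern est nulle}, J. Differential Geom. 18 (1983), 755--782.

\bibitem[Bea11]{beauvilleinv}
A.~Beauville, \emph{Antisymplectic involutions of holomorphic symplectic
manifolds}, J. Topol. 4 (2011), 300--304.

\bibitem[BHT15]{bht}
A.~Bayer, B.~Hassett and Y.~Tschinkel, \emph{Mori cones of holomorphic
symplectic varieties of K3 type}, Ann. Sci. \'Ec. Norm. Sup\'er. 48 (2015),
941--950.

\bibitem[BR75]{burnsrapoport}
D.~Burns and M.~Rapoport, \emph{On the Torelli problem for kählerian K3
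surfaces}, Ann. Sci. \'Ec. Norm. Sup\'er. 8 (1975), 235--273.

\bibitem[Bru02]{bruinier}
J.~H. Bruinier, \emph{Borcherds products on $O(2,l)$ and Chern classes of
Heegner divisors}, Lecture Notes in Math. 1780, Springer, 2002.

\bibitem[Cam15]{camere}
C.~Camere, \emph{Some remarks on moduli spaces of lattice polarized holomorphic
symplectic manifolds}, arXiv:1512.02115.

\bibitem[DIK04]{dik}
A.~Degtyarev, I.~Itenberg and V.~Kharlamov, \emph{Finiteness and
quasi-simplicity for symmetric K3-surfaces}, Duke Math. J. 122 (2004), 1--49.

\bibitem[HT13]{ht}
B.~Hassett and Y.~Tschinkel, \emph{Hodge theory and Lagrangian planes on
generalized Kummer fourfolds}, Mosc. Math. J. 13 (2013), 33--56.

\bibitem[Huy99]{huybrechts}
D.~Huybrechts, \emph{Compact hyperkähler manifolds: basic results}, Invent.
Math. 135 (1999), 63--113; erratum, 152 (2003), 209--212.

\bibitem[Jou16]{joumaah}
M.~Joumaah, \emph{Non-symplectic involutions of irreducible symplectic
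manifolds of $K3^{[n]}$-type}, Math. Z. 283 (2016), 761--790. Numbering as in
arXiv:1403.0554.

\bibitem[Kne02]{kneser}
M.~Kneser, \emph{Quadratische Formen}, Springer, 2002.

\bibitem[KS60]{ks}
K.~Kodaira and D.~C. Spencer, \emph{On deformations of complex analytic
structures, III}, Ann. of Math. 71 (1960), 43--76.

\bibitem[Mar11]{markmansurvey}
E.~Markman, \emph{A survey of Torelli and monodromy results for
holomorphic-symplectic varieties}, in: Complex and differential geometry,
Springer Proc. Math. 8, 2011, 257--322.

\bibitem[Mar13]{markmanprime}
E.~Markman, \emph{Prime exceptional divisors on holomorphic symplectic
varieties and monodromy reflections}, Kyoto J. Math. 53 (2013), 345--403.

\bibitem[Mar21]{markmanuniversal}
E.~Markman, \emph{On the existence of universal families of marked irreducible
holomorphic symplectic manifolds}, Kyoto J. Math. 61 (2021), 207--223.

\bibitem[Nik83]{nikulin}
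V.~V. Nikulin, \emph{Factor groups of groups of automorphisms of hyperbolic
forms with respect to subgroups generated by 2-reflections}, J. Soviet Math. 22
(1983), 1401--1475.

\bibitem[OW13]{ohashiwandel}
H.~Ohashi and M.~Wandel, \emph{Non-natural non-symplectic involutions on
symplectic manifolds of $K3^{[2]}$-type}, arXiv:1305.6353.

\bibitem[Ver13]{verbitsky}
M.~Verbitsky, \emph{Mapping class group and a global Torelli theorem for
hyperkähler manifolds}, Duke Math. J. 162 (2013), 2929--2986; erratum, 169
(2020), 1037--1038.

\bibitem[Yos04]{yoshikawa}
K.-I. Yoshikawa, \emph{K3 surfaces with involution, equivariant analytic
torsion, and automorphic forms on the moduli space}, Invent. Math. 156 (2004),
53--117.

\end{thebibliography}

\end{document}
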